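\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\pnorm}{{\ell_p,\dots,\ell_p}}
\newcommand{\tnorm}{{\ell_t,\dots,\ell_t}}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of a deviation bound for random tensors]{A short proof of the Bri\"et--Rao deviation bound for sums of random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

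\begin{abstract}
We give a short, elementary proof of the deviation bound of Bri\"et and Rao for sums of independent random multilinear forms, and of the hypergraph Alon--Roichman theorem that follows from it. The proof writes a test vector as the mean of a sparse random sign vector, and then averages a union bound over sign vectors. The only concentration result it uses is the scalar Hoeffding inequality. It gives explicit constants and shows that $O_t(\eps^{-2}n^{1-1/t}\log n)$ random generators suffice for a $t$-uniform Cayley hypergraph on $n$ vertices to be an $\eps$-expander. We also give a brief proof of the companion lower bound for arithmetic expanders.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, logarithms are natural and $[n]=\{1,\dots,n\}$. For a tuple $\bx=(x[1],\dots,x[t])$ of vectors in $\R^n$ and an index $u\in[n]^t$, we put $\bx_u=x[1]_{u_1}\cdots x[t]_{u_t}$. A $t$-linear form on $\R^n$ can then be written as $A(\bx)=\sum_u a_u\bx_u$. Its norms are
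\[
\|A\|_\pnorm=\max\big\{|A(\bx)| :\ \|x[s]\|_{\ell_p}\le 1\text{ for all } s\in[t]\big\},\qquad p\in[1,\infty].
\]

\subsection{The Alon--Roichman Theorem.}
Alon and Roichman~\cite{AR} proved that $O(\log n)$ random elements of a group of order $n$ are likely to generate an expanding Cayley graph. This follows quickly from a deviation bound for sums of independent random matrices~\cite{LR}. Bri\"et and Rao~\cite{BR} carried this approach over to hypergraphs. The matrices become forms in the set $\Pi_n^{(t)}$, which consists of the $t$-linear forms on $\R^n$ whose coefficients satisfy
\begin{equation}\label{eq:stoch}
\sum_{u\in[n]^t:\ u_s=j}|a_u|\le 1\qquad\text{for all } s\in[t]\text{ and } j\in[n].
\end{equation}
In their terminology, the array $(|a_u|)$ is \emph{plane sub-stochastic}. The main theorem of~\cite{BR} is a deviation bound for sums of independent random elements of $\Pi_n^{(t)}$ (Theorem~\ref{thm:BR} below).

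\subsection{Cayley hypergraphs.}
We recall the definitions from~\cite{BR}. Let $\Gamma$ be a finite group and let $q\in(\Z\smallsetminus\{0\})^t$ be such that each map $v\mapsto v^{q_j}$ permutes $\Gamma$. A generator $\bg\in\Gamma^t$ gives the edges $\{v^{q_1}g[1],\dots,v^{q_t}g[t]\}$, $v\in\Gamma$, whose normalized adjacency form is
\[
A_{\bg}(\bx)=\frac1{t!}\sum_{\pi\in S_t}\sum_{v\in\Gamma}\prod_{s=1}^t x[s]\big(v^{q_{\pi(s)}}g[\pi(s)]\big),\qquad x[s]\in\R^\Gamma.
\]
Since the maps $v\mapsto v^{q_j}g[j]$ are permutations, $A_\bg$ satisfies~\eqref{eq:stoch} with equality. For a nonempty multiset $S\subseteq\Gamma^t$, the hypergraph $K=\cay^{(t)}(\Gamma,q,S)$ has the edges of all $\bg\in S$, and $A_K$ is the average of the forms $A_\bg$ over $S$. The expansion of a second such hypergraph $H$ relative to $K$ is measured by
\[
\lambda_K(H)=\|A_H-A_K\|_\tnorm .
\]

As an example, let $p$ be a prime and $D\subseteq\F_p^n$ a nonempty multiset. Write $L_D$ for the $p$-uniform Cayley hypergraph over $\F_p^n$ with $q=(1,\dots,1)$ and generators $(0,y,\dots,(p-1)y)$, $y\in D$. Its edges are the lines with direction in $D$. We call $D$ an \emph{$\eps$-arithmetic expander} if $\lambda_{L_{\F_p^n}}(L_D)\le\eps$.

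\subsection{Earlier proofs.}
The proof in~\cite{BR} passes through the Kahane--Khintchine inequality, a dyadic decomposition and Dudley's integral inequality. The nets needed for the last step are built at every scale by Maurey's empirical method~\cite{Pisier}. Bandeira, Gopi, Jiang, Lucca and Rothvoss~\cite{BGJLR} later bounded the $\ell_p$ norms of general Gaussian tensors, also by way of covering numbers. For polynomials with 0-1 coefficients on the Boolean cube, Bri\"et and Gopi~\cite{BG} obtained a better exponent by a reduction to random matrices.

The simplest earlier argument that we know of is due to Aden-Ali~\cite{AA}. It replaces chaining by Gaussian smoothing and the PAC-Bayesian lemma, and bounds the expected norm in terms of Frobenius norms of partial contractions. After one estimates these parameters on $\Pi_n^{(t)}$ and adds a concentration step, it gives Theorem~\ref{thm:BR} for $p\ge t$, even without logarithmic factors. Applied directly, it does not reach the range $2\le p<t$. There, for $k$ copies of the diagonal form $\sum_jx[1]_j\cdots x[t]_j$, its bound has order at least $\sqrt k\,n^{\frac12-\frac1p+\frac1{2t}}$, which is too large by a power of~$n$.

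\section{Our results}

\subsection{Spectral expansion of Cayley hypergraphs.}
The first statement is the hypergraph Alon--Roichman theorem~\cite[Theorem~2.2]{BR}, with $\log n$ in place of $(\log n)^{t+1/2}$.

\begin{theorem}\label{thm:hypar}
Let $t\ge3$ and $\eps>0$, and let $K=\cay^{(t)}(\Gamma,q,S)$ with $|\Gamma|=n$. Let $S'$ consist of
\[
k\ge 16t(t+1)\,\eps^{-2}\,n^{1-1/t}\log(18tn)
\]
independent uniform samples from $S$. Then $\lambda_K(\cay^{(t)}(\Gamma,q,S'))\le\eps$ with probability at least~$1/2$.
\end{theorem}

The companion lower bound~\cite[Theorem~2.1]{BR} is independent of everything else in this paper. Section~\ref{sec:lower} gives a brief proof of it, in the following form.

\begin{theorem}\label{thm:lower}
Let $p$ be a prime and $\eps<(1-\cos(2\pi/p))/(p2^p)$. Every $\eps$-arithmetic expander in $\F_p^n$ has size at least $\binom{n+p-2}{p-1}\ge n^{p-1}/(p-1)!$.
\end{theorem}

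\subsection{The deviation bound.}
Define
\[
\tau_{p,t}(n)=n^{\frac12-\frac1p}\max\big\{1,\,n^{1-\frac1{2t}-\frac{t-1}p}\big\}
\qquad\text{and}\qquad
\sigma_{p,t}(n)=\tau_{p,t}(n)\,(\log n)^{t+\frac12}.
\]
Our main purpose is to give a simple proof of the following result~\cite[Theorem~2.4]{BR}.

\begin{theorem}[Bri\"et--Rao]\label{thm:BR}
For each $t\ge3$ there are constants $c,C>0$ with the following property. If $n\ge2$, $p\in[2,\infty]$, $\eps>0$ and $A_1,\dots,A_k$ are independent random elements of $\Pi_n^{(t)}$, then
\begin{equation}\label{eq:BR}
\Pr\Big[\Big\|\frac1k\sum_{i=1}^k(A_i-\Exp[A_i])\Big\|_\pnorm>\eps\Big]\le C\exp\Big(-\frac{ck\eps^2}{\sigma_{p,t}(n)^2}\Big).
\end{equation}
For $1\le p<2$, the same holds with $\sigma_{2,t}(n)$ in place of $\sigma_{p,t}(n)$.
\end{theorem}

\begin{remark}[The range $p<2$]
In~\cite{BR}, inequality~\eqref{eq:BR} is stated with $\sigma_{p,t}(n)$ for all $p\ge1$. For $p<2$ that statement is false, which is the reason for the last sentence of the theorem. Take $k=1$, $\eps=1/2$ and $A_1(\bx)=\pm x[1]_1\cdots x[t]_1$ with a uniformly random sign. The left-hand side of~\eqref{eq:BR} equals~$1$, while $\sigma_{p,t}(n)\to0$ as $n\to\infty$.
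\end{remark}

The argument gives a slightly stronger, explicit inequality.

\begin{theorem}\label{thm:main}
Let $t\ge3$ and $p\in[2,\infty]$. Put $\rho=\tau_{p,t}(n)$ if $p\ge t$, and $\rho=\tau_{p,t}(n)(1+\log n)^t$ if $p<t$. If $A_1,\dots,A_k$ are independent random elements of $\Pi_n^{(t)}$ and $\eps>0$, then
\[
\Pr\Big[\Big\|\frac1k\sum_{i=1}^k(A_i-\Exp[A_i])\Big\|_\pnorm>\eps\Big]\le 9tn\,\exp\Big(-\frac{k\eps^2}{16t(t+1)\rho^2}\Big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:BR}]
Let $p\ge2$ and let $P$ be the probability in~\eqref{eq:BR}. Since $P\le1$,
\[
P\le P^{1/\log(9tn)}\le e\cdot\exp\Big(-\frac{k\eps^2}{16t(t+1)\rho^2\log(9tn)}\Big),
\]
and $\rho^2\log(9tn)=O_t(\sigma_{p,t}(n)^2)$ for $n\ge2$. The case $p<2$ follows from the case $p=2$, because $\|A\|_\pnorm$ is nondecreasing in $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hypar}]
The forms $A_\bg$, $\bg\in S'$, are independent elements of $\Pi_n^{(t)}$ with mean $A_K$. Apply Theorem~\ref{thm:main} with $p=t$, for which $\rho^2=n^{1-1/t}$.
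\end{proof}

\subsection{The method and its sources.}
We round a test tuple $\bx$ to a sparse random sign tuple $\by$ with mean $\bx$. Every multilinear form $T$ then satisfies $T(\bx)=\Exp[T(\by)]$ exactly. Thus $\by$ need not be close to $\bx$, and there is no approximation error to control by chaining. We bound $T$ on all sign tuples by a union bound and take the average.

Several ingredients come from earlier work. Sparsifying the test vectors, estimating the resulting second moment and reducing to sign vectors all have counterparts in~\cite[Section~4]{BR}. The sampling rate $d^{-1/t}$ used below goes back to Katz and Trevisan~\cite{KT}. Averaging over an unbiased perturbation instead of chaining is the idea of~\cite{AA}, and a union bound weighted by description length is an elementary precursor of the PAC-Bayesian lemma (see~\cite{McA}). What we add is the observation that with sparse rounding, counting and the Cauchy--Schwarz inequality do the whole job, for every~$p$. No nets, relative entropy or contraction norms appear, and the second moment is bounded by splitting a sum into two parts.

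\subsection*{Open problems}
We do not improve the power of $n$ in Theorem~\ref{thm:BR}, which is conjectured in~\cite[Remark~2.5]{BR} to be suboptimal for $p=t$. A related conjecture for general tensors is recorded in~\cite[Conjecture~16]{Open}.

\section{Proof of Theorem~\ref{thm:main}}

Until Section~\ref{sec:symm}, the forms $A_1,\dots,A_k\in\Pi_n^{(t)}$ are fixed. Let $\xi_1,\dots,\xi_k$ be independent uniform signs and set
\[
T=\sum_{i=1}^k\xi_iA_i,\qquad V(\bx)=\sum_{i=1}^kA_i(\bx)^2,\qquad \|\bx\|_1=\sum_{s=1}^t\|x[s]\|_{\ell_1}.
\]
We use Hoeffding's inequality~\cite{Hoeffding} in the form $\Pr[T(\bx)^2>\lambda V(\bx)]\le2e^{-\lambda/2}$, valid for each fixed $\bx$ and $\lambda\ge0$.

\subsection{A union bound.}
A \emph{sign tuple} is a tuple with all entries in $\{-1,0,1\}$. Let $Z=Z(\xi)$ be the least nonnegative number such that
\begin{equation}\label{eq:Z}
T(\by)^2\le Z\,V(\by)\,\|\by\|_1\qquad\text{for every sign tuple }\by.
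\end{equation}
It is finite because $T(\by)=0$ whenever $V(\by)\|\by\|_1=0$.

\begin{lemma}\label{lem:union}
We have $\Exp[e^{Z/4}]\le9tn$.
\end{lemma}

\begin{proof}
Let $r\ge1$. At most $(2tn)^j$ sign tuples have $\|\by\|_1=j$. By Hoeffding's inequality, each of them satisfies $T(\by)^2>(4\log r)\,jV(\by)$ with probability at most $2r^{-2j}$. Hence
\[
\Pr[e^{Z/4}>r]\le\min\Big\{1,\ 2\sum_{j\ge1}\Big(\frac{2tn}{r^2}\Big)^j\Big\}\le\frac{8tn}{r^2}.
\]
Integrating over $r\ge1$ gives $\Exp[e^{Z/4}]\le1+8tn$.
\end{proof}

\subsection{Random rounding.}
The next two lemmas hold for every outcome of $\xi$, which we now fix. Put $Q=\sqrt{t(t+1)kZ}$. Call a tuple $\bx$ \emph{light} if its entries lie in $[-1,1]$ and $\sum_u|a_u\bx_u|\le1$ for every $A\in\Pi_n^{(t)}$.

\begin{lemma}\label{lem:round}
Every light tuple $\bx$ satisfies $|T(\bx)|\le Q\max_s\|x[s]\|_{\ell_1}^{1/2}$.
\end{lemma}

\begin{proof}
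Let $\by$ be a random sign tuple with independent entries, where $y[s]_j$ equals $\sign(x[s]_j)$ with probability $|x[s]_j|$ and is $0$ otherwise. Then $\Exp[T(\by)]=T(\bx)$ by multilinearity, and $\Exp\|\by\|_1=\|\bx\|_1$. By~\eqref{eq:Z} and the Cauchy--Schwarz inequality,
\[
|T(\bx)|\le\Exp\sqrt{Z\,V(\by)\,\|\by\|_1}\le\sqrt{Z\,\Exp[V(\by)]\,\|\bx\|_1}.
\]
It therefore suffices to show that $\Exp[A(\by)^2]\le t+1$ for each $A\in\Pi_n^{(t)}$.

Let $u,v\in[n]^t$. If $u_s\ne v_s$ for all $s$, then $\Exp|\by_u\by_v|=|\bx_u||\bx_v|$ by independence. For the remaining pairs we use $\Exp|\by_u\by_v|\le\Exp|\by_u|=|\bx_u|$. By~\eqref{eq:stoch}, for each $u$, the sum of $|a_v|$ over the indices $v$ that agree with $u$ in some position is at most $t$. Thus
\[
\Exp[A(\by)^2]\le\sum_{u,v}|a_ua_v|\,\Exp|\by_u\by_v|\le\Big(\sum_u|a_u\bx_u|\Big)^2+t\sum_u|a_u\bx_u|\le1+t.\qedhere
\]
\end{proof}

\subsection{From light tuples to the norm.}

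\begin{lemma}\label{lem:norm}
With $p$ and $\rho$ as in Theorem~\ref{thm:main}, we have $\|T\|_\pnorm\le Q\rho$.
\end{lemma}

\begin{proof}
\emph{The case $p\ge t$.} A tuple $\bx$ of vectors in the unit ball of $\ell_t$ is light, since the AM--GM inequality and~\eqref{eq:stoch} give
\[
\sum_u|a_u\bx_u|\le\frac1t\sum_{s=1}^t\sum_u|a_u|\,|x[s]_{u_s}|^t\le\frac1t\sum_{s=1}^t\|x[s]\|_{\ell_t}^t\le1.
\]
Also $\|x[s]\|_{\ell_1}\le n^{1-1/t}$, so Lemma~\ref{lem:round} gives $\|T\|_\tnorm\le Qn^{\frac12-\frac1{2t}}$. By H\"older's inequality, $\|T\|_\pnorm\le n^{1-t/p}\|T\|_\tnorm\le Q\tau_{p,t}(n)$.

\smallskip
\emph{The case $2\le p<t$.} Let $\bz$ be a sign tuple, and let $d$ and $m$ be the smallest and largest support sizes of its $t$ vectors. Suppose that $d\ge1$. Summing~\eqref{eq:stoch} over the smallest support gives $\sum_u|a_u\bz_u|\le d$, so the tuple $d^{-1/t}\bz$ is light. By Lemma~\ref{lem:round},
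\[
|T(\bz)|=d\,|T(d^{-1/t}\bz)|\le Q\,m^{\frac12}d^{1-\frac1{2t}}.
\]
Since $\prod_s\|z[s]\|_{\ell_p}\ge m^{\frac1p}d^{\frac{t-1}p}$, $p\ge2$ and $1\le d\le m\le n$, it follows that
\begin{equation}\label{eq:flat}
|T(\bz)|\le Q\,\tau_{p,t}(n)\prod_{s=1}^t\|z[s]\|_{\ell_p}.
\end{equation}
This also holds, trivially, when $d=0$.

A vector $x$ in the unit ball of $\ell_p$ equals $\int_0^1z_\theta\,d\theta$, where $(z_\theta)_j=\sign(x_j)$ if $|x_j|>\theta$ and $(z_\theta)_j=0$ otherwise. Moreover,
\[
\int_0^1\|z_\theta\|_{\ell_p}\,d\theta\le\int_0^1\min\{n,1/\theta\}\,d\theta=1+\log n.
\]
Expanding each of the $t$ arguments of $T$ in this way and applying~\eqref{eq:flat} under the integrals gives $\|T\|_\pnorm\le Q\,\tau_{p,t}(n)(1+\log n)^t$.
\end{proof}

\subsection{Symmetrization.}\label{sec:symm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Now let the $A_i$ be random, let $A_i'$ be independent copies of them, and put $B_i=(A_i-A_i')/2$. The $B_i$ are independent, symmetrically distributed and lie in $\Pi_n^{(t)}$. The function
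\[
\Phi(A)=\exp\Big(\frac{\|A\|_\pnorm^2}{16t(t+1)k\rho^2}\Big)
\]
is convex, so Jensen's inequality and symmetry give
\[
\Exp\,\Phi\Big(\sum_{i=1}^k(A_i-\Exp[A_i])\Big)\le\Exp\,\Phi\Big(2\sum_{i=1}^kB_i\Big)=\Exp\,\Phi\Big(2\sum_{i=1}^k\xi_iB_i\Big).
\]
Condition on the $B_i$ and let $T=\sum_i\xi_iB_i$. Lemma~\ref{lem:norm} gives $\Phi(2T)\le e^{Z/4}$, so by Lemma~\ref{lem:union} the right-hand side is at most $9tn$. Markov's inequality completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Here $p$ is a prime. We keep the interpolation step of~\cite{BR}, but test against a polynomial phase, a standard device in higher-order Fourier analysis. This removes the need to count lines in level sets with the Chevalley--Warning Theorem.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $|D|<\binom{n+p-2}{p-1}$. The right-hand side is the dimension of the space of homogeneous polynomials of degree $p-1$ in $n$ variables, so some nonzero such polynomial $f$ vanishes on $D$. The sum $\sum_{j\in\F_p}j^r$ is $0$ for $0\le r<p-1$ and $-1$ for $r=p-1$. Hence
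\[
\sum_{j\in\F_p}f(x+jy)=-f(y)\qquad\text{for all }x,y\in\F_p^n.
\]
Let $\omega=e^{2\pi i/p}$ and $F(x)=\omega^{f(x)}$, so that $\prod_jF(x+jy)=\omega^{-f(y)}$. Extend $B=A_{L_D}-A_{L_{\F_p^n}}$ multilinearly to complex vectors. Then
\[
B(F,\dots,F)=p^n\big(1-\Exp_{y\in\F_p^n}[\omega^{-f(y)}]\big).
\]
By the Schwartz--Zippel lemma~\cite{Schwartz}, a nonzero polynomial of degree $p-1$ vanishes on at most a $(p-1)/p$ fraction of $\F_p^n$. So the real part of $B(F,\dots,F)$ is at least $p^{n-1}(1-\cos(2\pi/p))$.

On the other hand, the real and imaginary parts of $F$ have $\ell_p$ norm at most $p^{n/p}$. Splitting each argument into these two parts gives $|B(F,\dots,F)|\le2^pp^n\|B\|_\pnorm$. Therefore $\lambda_{L_{\F_p^n}}(L_D)=\|B\|_\pnorm\ge(1-\cos(2\pi/p))/(p2^p)>\eps$.
\end{proof}

\end{document}
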